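\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\df}{def}
\newcommand{\EP}{{ep}}
\newcommand{\nc}{{\mathrm{nc}}}
\newcommand{\cc}{{\mathrm{c}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IRmax}{\overline{\IR}}
\newcommand{\nA}{\lVert A\rVert}
\newcommand{\nv}{\lVert v\rVert}
\newcommand{\tfin}{\tau_{\mathrm{fin}}}
\newcommand{\tirr}{\tau_{\mathrm{irr}}}
\newcommand{\tall}{\tau_{\mathrm{all}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Optimal Transience Bounds for Long Walks in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear max-plus system becomes periodic after a transient phase.
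The bounds of Charron-Bost, F\"ugger, and Nowak on the length of this phase, and their later refinements, require an irreducible matrix and are tight for integer systems only up to constant factors.
We remove the irreducibility hypothesis and lower the weight-dependent term to one that is attained up to additive errors.
For $N\times N$ integer matrices with entries in a range of size~$D$ and initial vectors with entries in a range of size~$V$, we determine the largest transient up to a factor $1+o(1)$, uniformly in~$D$ and~$V$.
It is $N^2V/4+N^3D/16$ for finite initial vectors, and $\max_t t(N-t)(V+t^2D/4)$ for arbitrary ones.
For irreducible matrices it is given by a third formula, which reduces to $N^3D/27$ when $V=0$.
As an application, we settle a question on the transient of earliest cyclic schedules.
\end{abstract}

\section{Introduction}

Timetables, production lines, network synchronizers, and cyclic schedules are all modeled by recurrences of the form
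\begin{equation}\label{eq:sys}
x_i(n)=\max_{1\le j\le N}\big(A_{i,j}+x_j(n-1)\big)\enspace,\qquad x(0)=v\enspace,
\end{equation}
in which $x_i(n)$ is the date of the $n$th occurrence of event~$i$, and $A_{i,j}=-\infty$ if~$i$ does not wait for~$j$.
Such a system is linear in the max-plus algebra~\cite{BCOQ}.
It is periodic from some index on, called its {\em transient}; for irreducible~$A$ this is the Cyclicity Theorem of Cohen et al.~\cite{CDQV}.
Since $x_i(n)$ is the maximum weight of a walk of length~$n$ in the graph of~$A$, bounding the transient is a problem on long walks.

Charron-Bost, F\"ugger, and Nowak~\cite{CFN} proved two bounds for irreducible~$A$ and finite~$v$, the repetitive and the explorative bound.
Each is the maximum of a term that is at most quadratic in~$N$ and of a {\em critical bound}, which in the form given in~\cite{NC} reads
\begin{equation}\label{eq:old}
\frac{\nv+(N-1)\nA}{\lambda-\lambda_\nc}\enspace.
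\end{equation}
Here $\lVert\cdot\rVert$ is the difference between the largest and the smallest finite entry, $\lambda$ is the largest mean weight of a cycle, and $\lambda_\nc$ is the largest mean weight of a cycle disjoint from all cycles of mean~$\lambda$.
For integer matrices with $\nA\le D$ and vectors with $\nv\le V$, this gives a bound of about $N^2V/4+N^3D/4$.
An example of Even and Rajsbaum~\cite{ER} shows that the order~$N^3D$ is correct.

In this paper, we extend both bounds to reducible matrices, and we replace the term $(N-1)\nA$ in~\eqref{eq:old} by one that is never larger and can be about four times smaller (Theorem~\ref{thm:finite}).
The new term depends on the lengths of the two cycles that compete with each other, and it is attained up to additive errors whenever these lengths are coprime.

We then solve the extremal problem for integer systems asymptotically (Theorems~\ref{thm:integer} and~\ref{thm:worst}).
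Up to a factor that tends to~$1$ with~$N$, uniformly in~$D$ and~$V$, the largest transient is
\begin{align*}
&\frac{N^2V}{4}+\frac{N^3D}{16} &&\text{for arbitrary $A$ and finite $v$,}\\
&N^3D\cdot\Phi\Big(\frac{V}{ND}\Big) &&\text{for irreducible $A$ and finite $v$,}\\
&\max_{0\le t\le N}\ t(N-t)\Big(V+\frac{t^2D}{4}\Big) &&\text{for arbitrary $A$ and arbitrary $v$.}
\end{align*}
The function~$\Phi$ is defined in~\eqref{eq:Phi} and satisfies $\Phi(0)=1/27$.
Thus, for a fixed initial vector in the setting of~\cite{CFN}, the constant~$1/4$ drops to~$1/27$ and no further.
The last formula yields the largest transient of the powers of an integer matrix, namely $(27/1024+o(1))N^4D$.

The first general transience bound is due to Hartmann and Arguelles~\cite{HA}; see~\cite{NC} for a survey.
Merlet, Nowak, and Sergeev~\cite{MNS} lowered the quadratic terms of~\cite{CFN} and showed that $\lambda_\nc$ can be replaced by smaller cycle means.
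Their bound for systems keeps the numerator of~\eqref{eq:old}, and our numerator can be combined with their denominators.
Kennedy-Cochran-Patrick et al.~\cite{KMNS} refined the bounds for matrix powers in terms of cyclicity and factor rank.
Reducible matrices have been treated through Nachtigall's decomposition~\cite{Nac,SS,CN}, from which an upper bound of order~$N^4D$ for integer matrix powers can be derived.
We are not aware of a published matching lower bound, nor of a published determination of any of the three worst cases above.

Finally, we apply our bounds to cyclic scheduling.
For $N$ tasks with binary heights and bounded processing times, the earliest schedule was shown in~\cite{CFN} to have a transient in~$O(N^4)$, and the tightness of this bound was posed as an open problem.
We show that the correct order is~$N^3$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:outline} describes the proof strategy.
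Section~\ref{sec:red} recalls a walk reduction.
Section~\ref{sec:crit} contains three new critical bounds, from which Section~\ref{sec:bounds} derives the transience bounds.
Matching systems are constructed in Section~\ref{sec:extremal}.
Section~\ref{sec:matrix} deals with matrix powers, and Section~\ref{sec:appl} with the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

All graphs are directed.
The length $\ell(W)$ of a walk~$W$ is its number of edges, $\End(W)$ is its last node, and $W_1\cdot W_2$ denotes concatenation.
A {\em path\/} is a possibly empty walk without a repeated node.
A {\em cycle\/} is a nonempty closed walk in which only the first and the last node coincide.
Every walk can be turned into a path with the same ends by deleting closed subwalks.
A walk {\em meets\/} a cycle if they share a node, and {\em avoids\/} it otherwise.
A walk {\em along\/} a cycle uses only nodes and edges of that cycle; if it is a path, we call it an {\em arc}.

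The {\em girth\/} and the {\em cyclicity\/} of a strongly connected graph~$H$ are the minimum and the greatest common divisor of its cycle lengths.
Following~\cite{CFN}, its {\em exploration penalty\/} is the least~$k$ such that each multiple of the cyclicity that is at least~$k$ is the length of a closed walk at each node of~$H$.

\subsection{Linear max-plus systems}

Let $\IRmax=\IR\cup\{-\infty\}$ and $N\ge2$.
Let $A\in\IRmax^{N\times N}$ and $v\in\IRmax^N$ each have at least one finite entry.
We call~$v$ {\em finite\/} if $v\in\IR^N$, and we call~$A$ an {\em integer matrix\/} if its finite entries are integers.
The graph $G=G(A)$ has nodes $1,\dots,N$ and an edge $(i,j)$ of weight $A_{i,j}$ whenever this entry is finite.
The matrix is {\em irreducible\/} if~$G$ is strongly connected.
We write~$\delta$ and~$\Delta$ for the smallest and the largest edge weight, so that $\nA=\Delta-\delta$.

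The weight $A(W)$ of a walk is the sum of its edge weights.
For $\mu\in\IR$ we set
\[
w_\mu(W)=A(W)-\mu\,\ell(W)\qquad\text{and}\qquad w_{\mu,v}(W)=w_\mu(W)+v_{\End(W)}\enspace.
\]
The system $\langle A,v\rangle$ is the sequence $x(n)=A^{\otimes n}\otimes v$ defined by~\eqref{eq:sys}.
Its entry $x_i(n)$ is the maximum of $A(W)+v_{\End(W)}$ over the walks~$W$ of length~$n$ that start at~$i$.

\subsection{The critical subgraph}

The {\em mean\/} of a nonempty closed walk~$C$ is $A(C)/\ell(C)$.
If~$G$ has a cycle, then~$\lambda$ denotes the largest cycle mean.
The cycles of mean~$\lambda$, their nodes, and their edges are called {\em critical}, and they form the critical subgraph~$G_\cc$.
It is classical that all nonempty closed walks in~$G_\cc$ have mean~$\lambda$ \cite[Proposition~2]{CFN}.
We denote by $\hat g$, $\hat\gamma$, and $\hat{\EP}$ the largest girth, cyclicity, and exploration penalty of a strongly connected component of~$G_\cc$, and by $\Delta_\nc$ the largest weight of an edge between non-critical nodes.

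\subsection{Eventually periodic sequences}

A sequence $f:\IN\to\IRmax$ is {\em eventually periodic\/} if there are integers $p\ge1$ and $T\ge0$ and a $p$-periodic sequence of real {\em ratios\/} $\varrho(n)$ such that
\begin{equation}\label{eq:periodic}
\forall n\ge T\,:\quad f(n+p)=f(n)+p\cdot\varrho(n)\enspace.
\end{equation}
The least~$T$ for which such~$p$ and~$\varrho$ exist is the {\em transient\/} of~$f$.
The transient of a system, or of the sequence of powers of a matrix, is the largest transient of its entries.
Ratios that depend on the residue class are needed only if~$A$ is reducible and~$v$ is not finite.

\section{Strategy Outline}\label{sec:outline}

We first write down the periodic regime of an entry~$x_i$, and then bound the last time at which~$x_i$ differs from it.
The description of the regime is the walk interpretation of the leading terms in the expansions of Nachtigall~\cite{Nac} and of Sergeev and Schneider~\cite{SS}.

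Fix a node~$i$ and let $\pi=N!$.
A walk is {\em $n$-admissible\/} if it starts at~$i$, ends at a node where~$v$ is finite, and has length congruent to~$n$ modulo~$\pi$.
If no $n$-admissible walk meets a cycle, we set $y(n)=-\infty$; in this case $x_i(n)=y(n)$ as soon as $n\ge N$.
Otherwise, let $\varrho=\varrho(n)$ be the largest mean of a cycle that is met by an $n$-admissible walk.
We call the cycles attaining this maximum {\em $n$-dominant}, and set
\[
y(n)=n\varrho+\sup\big\{w_{\varrho,v}(W)\mid W\text{ is $n$-admissible and meets a cycle of mean }\varrho\big\}\enspace.
\]
Closed subwalks of $n$-admissible walks have nonpositive $w_\varrho$-weight, so the supremum is finite.
By construction, $y$ satisfies~\eqref{eq:periodic} with $p=\pi$ and $T=0$.
If~$v$ is finite and every node is reachable from~$i$, then $\varrho(n)=\lambda$, and the $n$-dominant cycles are the critical ones.

Propositions~\ref{prop:pump} and~\ref{prop:all} below show that $x_i(n)=y(n)$ for all large~$n$, so that the next statement always applies.

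\begin{proposition}\label{prop:last}
If $x_i(n)=y(n)$ for all large~$n$, then the transient of~$x_i$ is the least~$T$ such that $x_i(n)=y(n)$ for all $n\ge T$.
\end{proposition}
\begin{proof}
If the two sequences agree from~$T$ on, then~$x_i$ satisfies~\eqref{eq:periodic} with $p=\pi$.
Conversely, let~$x_i$ satisfy~\eqref{eq:periodic}, and let $n\ge T$.
As functions of $k\ge0$, both $x_i(n+kp\pi)$ and $y(n+kp\pi)$ are arithmetic progressions or constantly~$-\infty$.
They agree for large~$k$, hence for $k=0$.
\end{proof}

In particular, if~$x_i$ is eventually periodic with a constant ratio, then our transient is the usual one.

We call an integer $n\ge N$ {\em exceptional\/} if $x_i(n)>y(n)$.
The strategy has three steps.
\begin{enumerate}
\item {\em Pumping.} A walk reduction shows that $x_i(n)\ge y(n)$ beyond a threshold that is at most~$N^2$. It remains to bound the exceptional integers.
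\item {\em Competing cycles.} To an exceptional~$n$ we attach an optimal walk~$W$, a best cycle~$C$ within~$W$, and a dominant cycle~$Z$.
\item {\em Comparison.} We construct a walk that meets~$Z$ and loses as little weight as possible against~$W$. The loss bounds~$n$.
\end{enumerate}

We now carry out step~2.
Let~$n$ be exceptional, and let~$W$ be a walk of length~$n$ attaining $x_i(n)$.
It is $n$-admissible and contains a cycle, so $\varrho=\varrho(n)$ is defined.
It avoids all cycles of mean~$\varrho$, for otherwise $x_i(n)\le y(n)$.
Let~$G_W$ be the graph formed by the edges of~$W$, let~$C$ be a cycle of largest mean in~$G_W$, and let~$\mu$ be this mean.
Then $\mu<\varrho$, and
\begin{equation}\label{eq:closed}
w_\mu(K)\le0\quad\text{for every closed walk $K$ in }G_W\enspace.
\end{equation}
Hence deleting closed subwalks from a walk in~$G_W$ never lowers its $w_\mu$-weight.
Let~$Z$ be any $n$-dominant cycle; it is disjoint from~$W$ and thus from~$C$.
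We use the parameters
\begin{equation}\label{eq:param}
\begin{gathered}
g=\ell(Z)\enspace,\qquad h=\ell(C)\enspace,\qquad e=\gcd(g,h)\enspace,\qquad L=N-g-h\enspace,\\
\omega=\max\{\mu-\delta,\ \Delta-\mu\}\enspace,\qquad
\kappa=\frac{(\mu-\delta)(\Delta-\mu)}{\nA}=\omega\Big(1-\frac{\omega}{\nA}\Big)\enspace.
\end{gathered}
\end{equation}

A {\em comparison walk\/} is a walk~$U$ that starts at~$i$, meets~$Z$, and ends at a node where~$v$ is finite.
Its {\em deficit\/} is $\df(U)=w_{\mu,v}(W)-w_{\mu,v}(U)$.

\begin{lemma}\label{lem:compare}
Let $U$ be a comparison walk.
\begin{enumerate}
\item[(a)] If $\ell(U)\equiv n\pmod g$, then $n<\ell(U)+\df(U)/(\varrho-\mu)$.
\item[(b)] If $U$ meets~$C$ and $\ell(U)\equiv n\pmod e$, then $n<gh+\ell(U)+\df(U)/(\varrho-\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Inserting copies of~$Z$ makes~$U$ $n$-admissible and leaves $w_{\varrho,v}(U)$ unchanged. Therefore
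\[
n\mu+w_{\mu,v}(W)=x_i(n)>y(n)\ge n\varrho+w_{\mu,v}(U)-(\varrho-\mu)\,\ell(U)\enspace.
\]
(b) Inserting fewer than~$g$ copies of~$C$ makes the length of~$U$ congruent to~$n$ modulo~$g$ and leaves the deficit unchanged. Now apply~(a).
\end{proof}

Part~(b) says that~$C$ can adjust the length of a walk at no cost.
In a strongly connected graph this adjustment is always available, whereas in general it is not.
This is why the worst cases for irreducible and reducible matrices differ.

\section{Walk Reduction}\label{sec:red}

This section carries out step~1 with known tools.
The pigeonhole argument goes back to~\cite{HA} and was developed in~\cite{CFN}; the bound of the next lemma is from~\cite{MNS}.
We include a proof because we also need the number of visits to each node.

Let~$H$ be a set of nodes and~$d$ a positive integer.
A walk meeting~$H$ is {\em $(d,H)$-reduced\/} if it cannot be shortened to a walk meeting~$H$ by deleting non-overlapping closed subwalks whose total length is a multiple of~$d$.
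Repeated deletions of this kind turn every walk that meets~$H$ into a $(d,H)$-reduced one.

\begin{lemma}\label{lem:red}
In a $(d,H)$-reduced walk, each node outside~$H$ occurs at most $d+1$ times and each node of~$H$ at most~$d$ times.
The length of the walk is thus at most $(d+1)N-|H|-1$.
\end{lemma}
\begin{proof}
Cut the walk into two parts at its first visit to~$H$.
Within each part, consecutive occurrences of a node~$u$ delimit non-overlapping closed subwalks, and deleting any of them preserves the node at the cut.
Among any~$d$ integers, some nonempty subfamily has a sum divisible by~$d$.
So there are at most $d-1$ of these subwalks in total, and~$u$ occurs at most $d+1$ times.
If $u\in H$, then all its occurrences are in the second part, and there are at most~$d$ of them.
\end{proof}

\begin{proposition}\label{prop:pump}
We have $x_i(n)\ge y(n)$ for all $n\ge N^2$.
If~$v$ is finite, every node is reachable from~$i$, and~$G$ has a cycle, then the inequality holds for all $n\ge B_0$, where
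\[
B_0=\min\big\{\hat g\,(N-2)+N\ ,\ (\hat\gamma+1)(N-1)+\hat{\EP}\big\}\enspace.
\]
\end{proposition}
\begin{proof}
Let~$U$ be an $n$-admissible walk that meets a cycle~$K$ of mean $\varrho=\varrho(n)$ and length~$d$.
Deletions turn~$U$ into a $(d,K)$-reduced walk~$\hat U$ with $w_{\varrho,v}(\hat U)\ge w_{\varrho,v}(U)$ and $\ell(\hat U)\le(d+1)(N-1)$.
Suppose that $n\ge d(N-2)+N$, which holds if $n\ge N^2$.
Then $\ell(\hat U)<n+d$, and $\ell(\hat U)\equiv n\pmod d$ gives $\ell(\hat U)\le n$.
Completing~$\hat U$ to length~$n$ with copies of~$K$ shows that $x_i(n)\ge n\varrho+w_{\varrho,v}(U)$.
This proves the first claim.

Under the additional hypotheses, $K$ lies in a component~$H$ of~$G_\cc$.
After inserting~$\pi$ copies of a suitable closed walk in~$H$ into~$U$, we may take for~$K$ a shortest cycle of~$H$.
This gives the first term of~$B_0$.
For the second, let~$d$ be the cyclicity of~$H$, and pass to a $(d,H)$-reduced walk.
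Its length is at most $(d+1)(N-1)$, because $|H|\ge d$.
By the definition of the exploration penalty, a closed walk in~$H$ completes it to length~$n$.
\end{proof}

\section{Critical Bounds}\label{sec:crit}

In this section, $n$ is an exceptional integer, and $W$, $C$, $Z$, and the parameters~\eqref{eq:param} are as in Section~\ref{sec:outline}.
The bound~\eqref{eq:old} charges~$\nA$ to each node.
The next two lemmas allow us to charge only $\kappa\le\nA/4$ to the nodes of~$C$ and~$Z$.
For integer matrices, the denominator $\varrho-\mu$ can be small only if these nodes are numerous.

\begin{lemma}\label{lem:arc}
Every walk~$R$ along~$Z$ satisfies $w_\mu(R)\ge-g\kappa$.
Every walk~$R$ along~$C$ satisfies $|w_\mu(R)|\le h\kappa$.
\end{lemma}
\begin{proof}
Since $w_\mu(Z)\ge0$ and $w_\mu(C)=0$, we may assume that~$R$ is an arc.
If it consists of~$t$ edges of~$Z$, then $-w_\mu(R)$ is at most $t(\mu-\delta)$.
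It is also at most the $w_\mu$-weight of the other $g-t$ edges, hence at most $(g-t)(\Delta-\mu)$.
The convex combination of these two estimates with coefficients $(\Delta-\mu)/\nA$ and $(\mu-\delta)/\nA$ equals~$g\kappa$.
The same argument gives the lower bound for~$C$, and the upper bound follows by passing to the remaining edges of~$C$.
\end{proof}

\begin{lemma}\label{lem:gain}
If a walk~$U$ in~$G_W$ has~$m$ distinct nodes outside~$C$, then $w_\mu(U)\le m\,\omega+h\kappa$.
\end{lemma}
\begin{proof}
If~$U$ avoids~$C$, turn it into a path with fewer than~$m$ edges and use~\eqref{eq:closed}.
Otherwise, write $U=U_1\cdot U_2\cdot U_3$, cutting at the first and the last visit to~$C$.
Let~$R$ be the arc of~$C$ with the same ends as~$U_2$.
Closing~$U_2$ along~$C$ and applying~\eqref{eq:closed} gives $w_\mu(U_2)\le w_\mu(R)\le h\kappa$.
By~\eqref{eq:closed}, we may assume that~$U_1$ and~$U_3$ are paths.
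If they share a node outside~$C$, deleting the closed subwalk between its two occurrences leads back to the first case.
If they do not, then they have at most~$m$ edges together.
\end{proof}

Let~$W'$ be a walk that avoids~$Z$ and starts at a node from which~$Z$ is reachable.
A {\em branch\/} of~$W'$ is a path from a node of~$W'$ to a node of~$Z$ whose inner nodes lie neither on~$W'$ nor on~$Z$.
Every shortest path from the nodes of~$W'$ to~$Z$ is a branch.

\subsection{Finite initial vectors}

The comparison walks of this subsection leave~$W$ by a branch and then stay on~$Z$, like those of \cite[Proposition~5]{CFN}.

\begin{proposition}\label{prop:fin}
If~$v$ is finite and every node is reachable from~$i$, then~$n$ is less than both
\begin{align*}
B_1(C)&=\frac{\nv+(N-1)\max\{\lambda-\delta,\ \Delta_\nc-\mu\}}{\lambda-\mu}\enspace,\\
B_2(C)&=N+\frac{\nv+(L+1)\,\omega+(g+h)\,\kappa}{\lambda-\mu}\enspace.
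\end{align*}
\end{proposition}
\begin{proof}
Here $\varrho=\lambda$, and~$W$ has no critical node.

Turn~$W$ into a path~$P$ by deleting closed subwalks.
Let~$Q$ be a branch of~$P$, and write $P=P_1\cdot P_2$, cutting at the start of~$Q$.
Choose an arc~$R$ of~$Z$ such that $U=P_1\cdot Q\cdot R$ has length congruent to~$n$ modulo~$g$.
Then $\df(U)\le\nv+w_\mu(P_2)-w_\mu(Q\cdot R)$, and Lemma~\ref{lem:compare}(a) gives
\[
(\lambda-\mu)\,n<\nv+(\lambda-\mu)\,\ell(P_1)+(\Delta_\nc-\mu)\,\ell(P_2)+(\lambda-\delta)\,\ell(Q\cdot R)\enspace.
\]
The paths~$P$ and $Q\cdot R$ share only one node, so they have at most $N-1$ edges together.
Since $\mu\ge\delta$, we obtain $n<B_1(C)$.

Now let~$Q$ be a branch of~$W$ itself, and write $W=W_1\cdot W_2$, cutting at an occurrence of the start of~$Q$.
Turn~$W_1$ into a path~$P_1$, and choose~$R$ and $U=P_1\cdot Q\cdot R$ as before.
Then~$U$ is a path, so $\ell(U)<N$.
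Let~$m$ be the number of nodes of~$W_2$ outside~$C$.
These nodes and the inner nodes of~$Q$ are distinct, and they lie neither on~$C$ nor on~$Z$.
Hence $m+\ell(Q)\le L+1$.
By Lemmas~\ref{lem:arc} and~\ref{lem:gain},
\[
\df(U)\le\nv+w_\mu(W_2)-w_\mu(Q)-w_\mu(R)\le\nv+(m\,\omega+h\kappa)+\ell(Q)\,\omega+g\kappa\enspace.
\]
Lemma~\ref{lem:compare}(a) yields $n<B_2(C)$.
\end{proof}

\subsection{Irreducible matrices}

In a strongly connected graph, the comparison walk can visit~$C$ on its way to~$Z$.
It may then either stay on~$Z$, or return to~$C$ and end where~$W$ ends.
The costs of the two options are expressed by
\[
X_C=(L+1)\,\omega+h\kappa\qquad\text{and}\qquad X_Z=(L+1)\,\omega+g\kappa\enspace.
\]

\begin{proposition}\label{prop:irr}
If~$A$ is irreducible and~$v$ is finite, then
\[
n<3N^2+\frac{e\,X_C+\min\{\nv,\ e\,X_Z\}}{\lambda-\mu}\enspace.
\]
\end{proposition}
\begin{proof}
{\em Staying on~$Z$.}
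Write $W=W_1\cdot W_2$, cutting at a node of~$C$, and let $W'=C\cdot W_2$.
Then $w_\mu(W')=w_\mu(W_2)$.
Let~$Q$ be a branch of~$W'$, and write $W'=W_3\cdot W_4$, cutting at an occurrence of the start of~$Q$.
Turn~$W_1$ and~$W_3$ into paths~$P_1$ and~$P_3$.
Choose an arc~$R$ of~$Z$ with fewer than~$e$ edges such that $U=P_1\cdot P_3\cdot Q\cdot R$ has length congruent to~$n$ modulo~$e$.
The walk~$U$ meets~$C$, and $\ell(U)<2N$ because $P_3\cdot Q\cdot R$ is a path.
If~$W_4$ has~$m$ nodes outside~$C$, then $m+\ell(Q)\le L+1$ as in the previous proof.
By Lemma~\ref{lem:gain} and since $\omega\le X_C$,
\[
\df(U)\le\nv+w_\mu(W_4)-w_\mu(Q)-w_\mu(R)\le\nv+X_C+(e-1)\,\omega\le\nv+e\,X_C\enspace.
\]

{\em Returning to~$C$.}
Turn~$W$ into an $(e,C)$-reduced walk~$\hat W$.
It satisfies $w_{\mu,v}(\hat W)\ge w_{\mu,v}(W)$, its length is congruent to~$n$ modulo~$e$ and at most~$2eN$, and it contains a node~$c$ of~$C$.
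Let~$Q$ be a shortest path from~$C$ to~$Z$, and~$Q'$ a shortest path from~$Z$ to~$C$.
Each has at most $L+1$ edges.
Let~$K$ be the closed walk at~$c$ that consists of an arc of~$C$, the path~$Q$, an arc of~$Z$, the path~$Q'$, and a second arc of~$C$.
Then $\ell(K)\le2N$.
The second arc of~$C$ followed by the first is a single walk along~$C$, so Lemma~\ref{lem:arc} gives $w_\mu(K)\ge-(X_C+X_Z)$.
Insert~$e$ copies of~$K$ into~$\hat W$.
The resulting comparison walk~$U$ meets~$C$, has length congruent to~$n$ modulo~$e$, and satisfies
\[
\df(U)\le e\,(X_C+X_Z)\qquad\text{and}\qquad\ell(U)\le4eN\le2N^2\enspace.
\]
The proposition follows by applying Lemma~\ref{lem:compare}(b) to both walks.
\end{proof}

\subsection{Arbitrary initial vectors}

If~$v$ has infinite entries, a comparison walk is no longer free to stop on~$Z$.
If it cannot use~$C$ either, it may need about~$g$ excursions from~$Z$ to reach the right residue class.

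\begin{proposition}\label{prop:all}
For arbitrary~$A$ and~$v$,
\[
n<2N^2+\frac{\nv+\nA\cdot\big((N-h)^2/4+4eN\big)}{\varrho-\mu}\enspace.
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:closed} we have $w_\mu(W)\le N\nA$, so every comparison walk~$U$ satisfies
\begin{equation}\label{eq:def}
\df(U)\le\nv+N\nA-w_\mu(U)\enspace.
\end{equation}
Since~$Z$ is $n$-dominant, there is a comparison walk~$U_0$ with $\ell(U_0)\equiv n\pmod g$.

\medskip

{\em Case a: $U_0$ meets~$C$.}
Let~$U$ be a shortest comparison walk that meets~$C$ and has length congruent to~$n$ modulo~$e$.
One visit to~$C$ and one visit to~$Z$ cut~$U$ into three parts.
By minimality, no part contains the same node at two positions that are congruent modulo~$e$.
Hence $\ell(U)<3eN\le3N^2/2$ and $\df(U)\le\nv+4eN\nA$.
Lemma~\ref{lem:compare}(b) concludes this case.

\medskip

{\em Case b: $U_0$ avoids~$C$.}
Call an edge {\em foreign\/} if it is not an edge of~$Z$.
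Among the comparison walks that avoid~$C$ and have length congruent to~$n$ modulo~$g$, consider those with the fewest foreign edges, counted with multiplicity, and let~$U$ be a shortest one.
Then~$U$ is $(g,Z)$-reduced.
By Lemma~\ref{lem:red}, we have $\ell(U)\le N^2$, and~$U$ makes at most $(g+1)L$ visits to nodes outside~$Z$.

A {\em sojourn\/} is a maximal, possibly empty, subwalk of~$U$ along~$Z$.
Number the nodes of~$Z$ consecutively modulo~$g$.
During a sojourn, the position in~$U$ minus the number of the current node is constant modulo~$g$.
If two sojourns had the same constant, we could replace the part of~$U$ between them by an arc of~$Z$.
This would preserve the length modulo~$g$ and remove a foreign edge.
So there are at most~$g$ sojourns.

Every foreign edge of~$U$ ends outside~$Z$ or at the start of a sojourn.
There are thus at most $(g+1)L+g\le gL+N$ of them.
With $\alpha=\mu-\delta$, we have $\kappa=\alpha(1-\alpha/\nA)$, and Lemma~\ref{lem:arc} gives
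\[
-w_\mu(U)\le(gL+N)\,\alpha+g^2\kappa
=N\alpha+g\alpha\Big(N-h-\frac{g\alpha}{\nA}\Big)
\le\nA\Big(N+\frac{(N-h)^2}{4}\Big)\enspace.
\]
Inequality~\eqref{eq:def} and Lemma~\ref{lem:compare}(a) conclude this case.
\end{proof}

\section{Transience Bounds}\label{sec:bounds}

The entry~$x_i$ depends only on the nodes reachable from~$i$, so we may discard the others.
If no cycle remains, then $x_i(n)=-\infty$ for all $n\ge N$.
The hypotheses on~$A$ in the next theorem are therefore no restriction.
It follows from Propositions~\ref{prop:last}, \ref{prop:pump}, and~\ref{prop:fin}, because $B_0\ge N$.

\begin{theorem}[Finite Initial Vectors]\label{thm:finite}
Let~$A$ be an $N\times N$ max-plus matrix, let~$v$ be finite, let~$i$ be a node from which every node is reachable, and let~$Z$ be any critical cycle.
Then~$x_i$ is eventually periodic with ratio~$\lambda$, and its transient is at most
\[
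\max\Big\{B_0\ ,\ \max_C\big\lceil\min\{B_1(C),B_2(C)\}\big\rceil\Big\}\enspace.
\]
Here~$C$ ranges over the cycles without critical nodes, and $B_1(C)$ and $B_2(C)$ are computed from the mean~$\mu$ of~$C$ and the parameters~\eqref{eq:param}.
\end{theorem}

The term~$B_0$ is at most the repetitive term $(\hat g-1)+2\hat g(N-1)$ and the explorative term $(\hat\gamma-1)+2\hat\gamma(N-1)+\hat{\EP}$ of~\cite{CFN}, and $B_1(C)$ is at most~\eqref{eq:old}.
Thus Theorem~\ref{thm:finite} contains both bounds.
The main gain comes from $B_2(C)$, whose numerator is about $\nv+N\nA/4$ if the two cycles cover most nodes and~$\mu$ lies midway between~$\delta$ and~$\Delta$.

The theorem also combines with the weak CSR expansions of~\cite{MNS}.
For irreducible~$A$, these state that $A^{\otimes n}$ is the entrywise maximum of a purely periodic term of ratio~$\lambda$ and of $B^{\otimes n}$ for all $n\ge T_1$, where $T_1\le(N-1)^2+1$.
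Here~$B$ is any of three matrices obtained from~$A$ by deleting a set of nodes that includes the critical ones.
The periodic term accounts for~$y(n)$, so for exceptional $n\ge T_1$ we can choose~$W$ in~$G(B)$.
Hence Theorem~\ref{thm:finite} remains true with $\max\{N,T_1\}$ in place of~$B_0$ and with~$C$ restricted to the cycles of~$G(B)$.

\medskip

We turn to integer matrices.
For an integer $D\ge1$ and a real $V\ge0$, let $\tall(N,D,V)$ be the largest transient of a system $\langle A,v\rangle$ in which~$A$ is an $N\times N$ integer matrix, $\nA\le D$, and $\nv\le V$.
Define $\tfin$ by requiring in addition that~$v$ be finite, and $\tirr$ by requiring that~$v$ be finite and~$A$ irreducible.
For $s\ge0$, let
\begin{equation}\label{eq:Phi}
\begin{aligned}
F_s(\xi,\eta,\theta)&=\xi\eta\,\Big(\theta(1-\xi-\theta\eta)+\min\big\{s,\ \theta(1-\eta-\theta\xi)\big\}\Big)\enspace,\\
\Phi(s)&=\max\big\{F_s(\xi,\eta,\theta)\mid\xi,\eta\ge0,\ \xi+\eta\le1,\ \tfrac12\le\theta\le1\big\}\enspace,
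\end{aligned}
\end{equation}
and let
\[
\Psi(N,D,V)=\max_{0\le t\le N}\ t\,(N-t)\Big(V+\frac{t^2D}{4}\Big)\enspace.
\]

\begin{theorem}[Integer Systems]\label{thm:integer}
For all $N$, $D$, and $V$,
\begin{align*}
\tfin(N,D,V)&\le\frac{N^2V}{4}+\frac{N(N+1)^2D}{16}+N^2\enspace,\\
\tirr(N,D,V)&\le(N+1)^3D\cdot\Phi\Big(\frac{V}{(N+1)D}\Big)+4N^2\enspace,\\
\tall(N,D,V)&\le\Psi(N,D,V)+N^3D+3N^2\enspace.
\end{align*}
\end{theorem}
\begin{proof}
All three right-hand sides are at least~$N^2$.
By Propositions~\ref{prop:last} and~\ref{prop:pump}, it suffices to show that they are at least $n+1$ for every exceptional~$n$.
The positive integer $gh(\varrho-\mu)=h\,A(Z)-g\,A(C)$ is a multiple of~$e$, so
\begin{equation}\label{eq:gap}
\frac1{\varrho-\mu}\le\frac{gh}{e}\le gh\le\frac{(g+h)^2}{4}\le\frac{N^2}{4}\enspace.
\end{equation}
Let $\theta=\omega/\nA\in[1/2,1]$, so that $\kappa=\theta(1-\theta)\nA$.

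For the first bound, we may assume that every node is reachable from~$i$, as the bound increases with $N$, $D$, and~$V$.
With $\sigma=g+h$, the numerator of $B_2(C)$ equals $\nv+\nA\,\theta\,(N+1-\theta\sigma)$.
Proposition~\ref{prop:fin} and~\eqref{eq:gap} give
\[
n<N+\frac{N^2V}{4}+\frac{D\sigma}{4}\cdot\theta\sigma\,(N+1-\theta\sigma)\le N+\frac{N^2V}{4}+\frac{DN}{4}\cdot\frac{(N+1)^2}{4}\enspace.
\]

For the second bound, Proposition~\ref{prop:irr} and~\eqref{eq:gap} give $n<3N^2+gh\,(X_C+\min\{V,X_Z\})$.
Now substitute
\[
X_C\le D\,\theta\,(N+1-g-\theta h)\qquad\text{and}\qquad X_Z\le D\,\theta\,(N+1-h-\theta g)\enspace,
\]
and take $\xi=g/(N+1)$ and $\eta=h/(N+1)$ in~\eqref{eq:Phi}.

For the third bound, Proposition~\ref{prop:all} and~\eqref{eq:gap} give $n<2N^2+gh\,\big(V+(N-h)^2D/4\big)+N^3D$.
Since $g\le N-h$, the middle term is at most $\Psi(N,D,V)$.
\end{proof}

The function~$\Phi$ is nondecreasing, and it can be evaluated at both ends of its range.

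\begin{lemma}\label{lem:Phi}
We have $\Phi(0)=1/27$ and $\Phi(s)\le1/27+s/4$. For $s\ge1/3$, we have $\Phi(s)=2\,\Phi(0)$.
\end{lemma}
\begin{proof}
The three nonnegative factors of $\xi\cdot\theta\eta\cdot(1-\xi-\theta\eta)$ sum to~$1$, and $\xi\eta\le1/4$.
Hence $\Phi(s)\le1/27+s/4$.
With $u=(1+\theta)(\xi+\eta)\in[0,2]$, we also have
\[
F_s\le\xi\eta\,\theta\,(2-u)\le\frac{\theta}{4(1+\theta)^2}\,u^2(2-u)\le\frac1{16}\cdot\frac{32}{27}\enspace.
\]
The point $\xi=\eta=1/3$, $\theta=1$ attains the first bound for $s=0$ and the second for $s\ge1/3$.
\end{proof}

\section{Extremal Systems}\label{sec:extremal}

We now construct systems that match Theorems~\ref{thm:finite} and~\ref{thm:integer}.
Like the graphs of Even and Rajsbaum~\cite{ER}, they contain two disjoint cycles of nearly equal mean; see Figure~\ref{fig:graphs}.

Let $g,h\ge1$ and $0<\mu<\lambda\le D$.
The {\em sorted cycle}~$Z$ of length~$g$ and mean~$\lambda$ has nodes $z_0,\dots,z_{g-1}$.
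Starting from~$z_0$, its first $g_0=g-\lceil g\lambda/D\rceil$ edges have weight~$0$, the next edge has a weight in $(0,D]$, and all further edges have weight~$D$.
Its weights are integers if~$D$ and~$g\lambda$ are.
Since they are nondecreasing, every walk along~$Z$ that starts at~$z_0$ has nonpositive $w_\lambda$-weight.
Let~$C$ be the sorted cycle of length~$h$ and mean~$\mu$, with nodes $c_0,\dots,c_{h-1}$ and with~$h_0$ edges of weight~$0$.
Note that
\begin{equation}\label{eq:zeros}
g_0+1\ge g\,(1-\lambda/D)\qquad\text{and}\qquad h_0+1\ge h\,(1-\mu/D)\enspace.
\end{equation}
As before $L=N-g-h$, and we assume $L\ge1$.
In each construction, we exhibit a large~$n$ with $x_i(n)>y(n)$.
By Proposition~\ref{prop:last}, the transient then exceeds~$n$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[>=latex,every node/.style={font=\small}]
\draw (0,1.1) circle (.55); \node at (0,1.1) {$Z$};
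\draw (0,-1.1) circle (.55); \node at (0,-1.1) {$C$};
\node (i) at (-2,0) {$i$};
\draw[->] (i) -- node[above left] {$0$} (-.55,1.1);
\draw[->] (i) -- node[below left] {$D$} (-.55,-1.1);
\begin{scope}[xshift=4cm]
\draw (0,1.1) circle (.55); \node at (0,1.1) {$Z$};
\draw (0,-1.1) circle (.55); \node at (0,-1.1) {$C$};
\node (a) at (-1.5,0) {$m_1$};
\node (b) at (1.5,0) {$m_L$};
\draw[->] (a) -- node[above] {$0$} (b);
\draw[->] (-.55,1.1) -- (a);
\draw[->] (-.55,-1.1) -- (a);
\draw[->] (b) -- (.55,1.1);
\draw[->] (b) -- (.55,-1.1);
\end{scope}
\begin{scope}[xshift=9.5cm]
\draw (0,1.1) circle (.55); \node at (.9,1.4) {$Z$};
\draw[->] (.55,1.1) -- (-.55,1.1);
\draw (0,-1.1) circle (.55); \node at (0,-1.1) {$C$};
\node (j) at (-2,0) {$i$};
\draw[->] (j) -- (-.55,1.1);
\draw[->] (j) -- (-.55,-1.1);
\end{scope}
\end{tikzpicture}
\caption{The fork, the bridge, and the fork with a chord}
\label{fig:graphs}
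\end{figure}

\subsection{The fork}

Join a new node~$i$ to~$z_0$ by a path of~$\ell_Z$ edges of weight~$0$, and to~$c_{h_0}$ by a path of~$\ell_C$ edges of weight~$D$.
We take $(\ell_Z,\ell_C)=(L,1)$ if $\mu\ge D/2$, and $(\ell_Z,\ell_C)=(1,L)$ otherwise.
The graph has~$N$ nodes, and $\delta=0$ and $\Delta=D$.
Let~$v$ be equal to~$V$ on~$C$ and to~$0$ elsewhere.

\begin{proposition}\label{prop:fork}
If~$g$ and~$h$ are coprime, then the transient of the fork is at least
\[
B_2(C)-\frac{3D}{\lambda-\mu}-2N^2\enspace.
\]
\end{proposition}
\begin{proof}
Let $n\ge N$ satisfy $n\equiv\ell_Z+g_0\pmod g$ and $n\equiv\ell_C-h_0\pmod h$.
There are two walks of length~$n$ from~$i$.
One ends at~$z_{g_0}$ and gives $y(n)=n\lambda-\lambda(\ell_Z+g_0)$.
The other ends at~$c_0$ and gives $x_i(n)\ge n\mu+(D-\mu)\ell_C+\mu h_0+V$.
So $x_i(n)>y(n)$ if $n<n_0$, where
\[
(\lambda-\mu)\,n_0=V+\big((D-\mu)\ell_C+\lambda\ell_Z\big)+\mu h_0+\lambda g_0\enspace.
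\]
Any~$gh$ consecutive integers contain a solution of the two congruences, so the transient is at least $n_0-gh-N$.
The bracket above is at least $L\omega\ge(L+1)\omega-D$.
By~\eqref{eq:zeros}, we have $\mu h_0\ge h\kappa-D$ and $\lambda g_0\ge g\mu(1-\lambda/D)-D\ge g\kappa-g(\lambda-\mu)-D$.
Hence $n_0\ge B_2(C)-3D/(\lambda-\mu)-N-g$, and $2N+g+gh\le2N^2$ completes the proof.
\end{proof}

\subsection{The bridge}

Add to~$Z$ and~$C$ a path with nodes $m_1,\dots,m_L$, edges from~$z_{g_0}$ and~$c_{h_0}$ to~$m_1$, and edges from~$m_L$ to~$z_0$ and~$c_0$.
All new edges have weight~$0$.
The graph is strongly connected.
Let $i=c_0$, and let~$v$ be equal to~$V$ at~$c_0$ and to~$0$ elsewhere.

\begin{proposition}\label{prop:bridge}
The transient of the bridge is at least
\[
\frac{\lambda\,(h_0+L+1)+\min\{V,\ \lambda\,(g_0+L+1)\}}{\lambda-\mu}-h\enspace.
\]
\end{proposition}
\begin{proof}
The two cycles through~$m_1$ have weight~$0$, so~$Z$ is the only critical cycle.
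A walk from~$c_0$ that meets~$Z$ passes through~$z_0$.
Cut it there and turn both parts into paths, which does not lower its $w_\lambda$-weight.
The only path from~$c_0$ to~$z_0$ has $w_\lambda$-weight $-\lambda(h_0+L+1)$.
As both cycles are sorted, every path from~$z_0$ has nonpositive $w_\lambda$-weight.
The only one that ends at~$c_0$ has $w_\lambda$-weight $-\lambda(g_0+L+1)$.
Thus
\[
y(n)\le n\lambda-\lambda(h_0+L+1)+\max\{0,\ V-\lambda(g_0+L+1)\}\enspace.
\]
If~$h$ divides~$n$, then $x_i(n)\ge n\mu+V$.
Hence $x_i(n)>y(n)$ for every multiple~$n$ of~$h$ that is less than the fraction in the statement.
\end{proof}

We note that the 2012 preprint version of~\cite{CFN} has $\Delta_\nc-\delta$ in place of~$\nA$ in~\eqref{eq:old}.
This factor should be read as $\max\{\lambda,\Delta_\nc\}-\delta$, and in that form the bound follows from~$B_1$.
Indeed, the bridge with $g=h=1$, $\lambda=D=3$, $\mu=2$, and $V=3(N-1)$ has a transient of at least $6(N-1)-1$, whereas the factor $\Delta_\nc-\delta$ would give $5(N-1)$.

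\subsection{The fork with a chord}

Let $g\ge6$.
There is an integer~$k$ coprime to~$g$ with $g/2-2\le k\le g/2$: take $(g-1)/2$ if~$g$ is odd, $g/2-1$ if $4$ divides~$g$, and $g/2-2$ otherwise.
Add to~$Z$ an edge of weight~$0$ from~$z_{k-1}$ to~$z_0$.
It closes a cycle~$S$ of length~$k$, and $w_\lambda(S)<0$ because~$Z$ is sorted.
Join a new node~$i$ to~$z_0$ and to~$c_0$ by edges of weight~$0$, and leave the other $L-1$ nodes isolated.
Let~$v$ be equal to~$0$ at~$z_0$, to~$V$ at~$c_0$, and to~$-\infty$ elsewhere.

A congruence will force walks to traverse~$S$ many times, as in Wielandt's graphs~\cite{Wie}.
For real weights, examples with a quadratic numerator were given by Hartmann and Arguelles~\cite{HA}.

\begin{proposition}\label{prop:chord}
If~$g$ and~$h$ are coprime, then the transient of the fork with a chord is at least
\[
\frac{V+(g-1)\,|w_\lambda(S)|}{\lambda-\mu}-gh\enspace.
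\]
\end{proposition}
\begin{proof}
Let $n\ge1$ satisfy $n\equiv1-k\pmod g$ and $n\equiv1\pmod h$.
An $n$-admissible walk that meets~$Z$ consists of the edge $(i,z_0)$ followed by copies of~$Z$ and~$S$.
The number of copies of~$S$ is congruent to~$-1$ modulo~$g$, hence at least $g-1$.
Such walks exist, so $\varrho(n)=\lambda$ and $y(n)\le(n-1)\lambda-(g-1)|w_\lambda(S)|$.
The walk through~$C$ gives $x_i(n)\ge(n-1)\mu+V$.
So $x_i(n)>y(n)$ if $n-1$ is less than the fraction in the statement.
Any~$gh$ consecutive integers contain a solution of the two congruences.
\end{proof}

\subsection{Integer weights}

To attain Theorem~\ref{thm:integer}, we need integer cycle weights with $\lambda-\mu=1/(gh)$, while the two lengths and the mean are close to prescribed values.

\begin{lemma}\label{lem:farey}
For every $\varepsilon>0$ there is an~$N_0$ with the following property.
Let $N\ge N_0$ and $D\ge1$ be integers, let $\xi,\eta\ge0$ with $\xi+\eta\le1$, and let $1/2\le\theta\le1$.
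Then there are positive integers $a,b,g,h$ with $ah-bg=1$, $a\le gD$, and $g+h\le N-2$, such that $g/N$, $h/N$, and $a/(gD)$ differ from $\xi$, $\eta$, and~$\theta$, respectively, by at most~$\varepsilon$.
\end{lemma}
\begin{proof}
Fix an integer $q\ge\max\{4,6/\varepsilon\}$.
The implied constants below depend on~$q$ only.
Set
\[
r=\lfloor(q-3)\xi\rfloor+1\enspace,\qquad s=\lfloor(q-3)\eta\rfloor+1\enspace,\qquad p=\lfloor q\theta D\rfloor-1\enspace.
\]
Then $r+s\le q-1$ and $1\le p\le qD-1$.
Moreover $r/q$, $s/q$, and $p/(qD)$ are within $\varepsilon/2$ of $\xi$, $\eta$, and~$\theta$.
Write $r/s=r'/s'$ and $p/q=m+p'/q'$, where~$m$ is an integer, $0\le p'<q'$, and both new fractions are in lowest terms.
All of $p',q',r',s'$ are at most~$q$.
For each of these finitely many quadruples, fix integer matrices $M_1$ and $M_2$ of determinant~$1$ such that~$M_1$ has first column $(p',q')^{\mathsf T}$ and~$M_2$ has second row $(r',s')$.
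With $j=\lfloor rN/(qq'r')\rfloor$, the matrix
\[
\begin{pmatrix}a'&b'\\g&h\end{pmatrix}
=M_1\begin{pmatrix}1&j\\0&1\end{pmatrix}M_2
=M_1M_2+j\begin{pmatrix}p'r'&p's'\\q'r'&q's'\end{pmatrix}
\]
has determinant~$1$.
Let $a=a'+mg$ and $b=b'+mh$.
Then $ah-bg=1$, and
\[
g=\frac{rN}{q}+O(1)\enspace,\qquad h=\frac{sN}{q}+O(1)\enspace,\qquad
\frac ag=\frac pq+O\Big(\frac1N\Big)\enspace,\qquad\frac bh=\frac pq+O\Big(\frac1N\Big)\enspace.
\]
All requirements follow for large~$N$.
\end{proof}

\begin{theorem}[Worst-Case Transients]\label{thm:worst}
As $N\to\infty$, uniformly in $D\ge1$ and $V\ge0$,
\begin{align*}
\tfin(N,D,V)&=(1+o(1))\cdot\Big(\frac{N^2V}{4}+\frac{N^3D}{16}\Big)\enspace,\\
\tirr(N,D,V)&=(1+o(1))\cdot N^3D\cdot\Phi\Big(\frac{V}{ND}\Big)\enspace,\\
\tall(N,D,V)&=(1+o(1))\cdot\Psi(N,D,V)\enspace.
\end{align*}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:integer}, since~$\Phi$ is nondecreasing and at least $1/27$, and since $t=3N/4$ gives $\Psi\ge27N^4D/1024$.

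For the lower bounds, fix a small $\varepsilon>0$ and let~$N$ be large in terms of~$\varepsilon$.
All implied constants are absolute.
In each case we apply Lemma~\ref{lem:farey} and use the sorted cycles with $\lambda=a/g$ and $\mu=b/h$.
They have integer weights in $[0,D]$ and coprime lengths, and $\lambda-\mu=1/(gh)$.

For~$\tfin$, take $\xi=\eta=\theta=1/2$.
Then $gh\ge(1/4-O(\varepsilon))N^2$ and $(g+h)\kappa\ge(1/4-O(\varepsilon))ND$.
By Proposition~\ref{prop:fork}, the transient of the fork is at least
\[
gh\,\big(V+(g+h)\kappa-3D\big)-2N^2\ge(1-O(\varepsilon))\Big(\frac{N^2V}{4}+\frac{N^3D}{16}\Big)\enspace.
\]

For~$\tirr$, let $s=V/(ND)$, and take a point $(\xi,\eta,\theta)$ attaining~$\Phi(s)$.
By~\eqref{eq:zeros}, we have $h_0+L+1\ge N-g-h\lambda/D$ and $g_0+L+1\ge N-h-g\lambda/D$.
By Proposition~\ref{prop:bridge}, the transient of the bridge is at least
\[
N^3D\cdot F_s\Big(\frac gN,\frac hN,\frac\lambda D\Big)-N\ge N^3D\,\big(\Phi(s)-O(\varepsilon)\big)\enspace,
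\]
because~$F_s$ has a Lipschitz constant on $[0,1]^3$ that does not depend on~$s$.
As $\Phi(s)\ge1/27$, the relative error is $O(\varepsilon)$.

For~$\tall$, observe that the maximum defining~$\Psi$ is attained at some $t\in[N/2,3N/4]$: both $t(N-t)$ and $t^3(N-t)$ increase before this interval and decrease after it.
Take $\xi=t/N$, $\eta=1-\xi$, and $\theta=1/2$.
In the fork with a chord, \eqref{eq:zeros} gives $A(S)\le D\max\{0,k-1-g_0\}\le\varepsilon gD$.
Therefore
\[
|w_\lambda(S)|=\lambda k-A(S)\ge(1/4-O(\varepsilon))\,gD\enspace.
\]
By Proposition~\ref{prop:chord}, the transient is at least $(1-O(\varepsilon))\,gh\,(V+g^2D/4)\ge(1-O(\varepsilon))\,\Psi(N,D,V)$.
\end{proof}

Theorem~\ref{thm:worst} identifies the leading terms only.
We do not determine the exact values of the three functions.

\section{Transients of Matrix Powers}\label{sec:matrix}

The columns of $A^{\otimes n}$ are the systems whose initial vectors have one entry~$0$ and all other entries~$-\infty$.
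These vectors satisfy $\nv=0$.
Our bounds apply to them directly, without the truncation used in \cite[Section~8]{CFN}.

\begin{theorem}\label{thm:matrix}
The sequence of powers of an $N\times N$ integer matrix with $\nA\le D$ has a transient of at most
\[
\frac{27}{1024}\,N^4D+N^3D+3N^2\enspace.
\]
For every $D\ge1$, the constant $27/1024$ is optimal.
\end{theorem}
\begin{proof}
The bound is the case $V=0$ of Theorem~\ref{thm:integer}, since $t^3(N-t)$ is largest at $t=3N/4$.
For optimality, take the fork with a chord from the proof of Theorem~\ref{thm:worst}, with $V=0$.
It has an isolated node~$j$, because $g+h\le N-2$.
After adding edges of weight~$0$ from~$z_0$ and~$c_0$ to~$j$, we have $(A^{\otimes(n+1)})_{i,j}=x_i(n)$ for all~$n$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Cyclic scheduling}

We recall the setting of \cite[Section~9.1]{CFN}.
A well-formed uniform graph~$G^u$ with binary heights is a strongly connected multigraph on~$N$ tasks.
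Each edge has height~$0$ or~$1$, and no cycle has total height~$0$.
The weight of an edge is the processing time of the task it enters, an integer between~$1$ and some bound~$\hat p$.
The earliest schedule is the system $\langle A,v\rangle$ defined as follows.
The entry $A_{i,j}$ is the largest weight of a walk from~$i$ to~$j$ in~$G^u$ whose last edge is its only edge of height~$1$, and $v_i$ is the largest weight of a walk of height~$0$ from~$i$.
Adding a parallel edge of height~$1$ to each edge of height~$0$ preserves the schedule and makes~$A$ irreducible, and we assume that this has been done.

Since~$\nA$ can be of order~$N\hat p$, the bound~\eqref{eq:old} leads to $O(N^4\hat p)$.
This order is not attained, because a large~$\lambda$ has a small denominator.

\begin{theorem}\label{thm:sched}
The transient of the earliest schedule is at most $3N^3\hat p+2N$.
For every $\hat p\ge2$, there are instances with transient at least $(1/27-o(1))\,N^3(\hat p-1)$.
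\end{theorem}
\begin{proof}
A walk of length~$\ell$ in~$G(A)$ expands to a walk of height~$\ell$ and equal weight in~$G^u$.
Conversely, a closed walk of height~$\ell$ in~$G^u$ yields a closed walk of length~$\ell$ and no smaller weight in~$G(A)$.
So~$\lambda$ is the largest quotient of weight by height among the cycles of~$G^u$.
We can thus write $\lambda=a/d$ with positive integers $a\le N\hat p$ and $d\le N$.
Decomposing the expansion of a walk~$P$ of~$G(A)$ into a path and cycles shows that $w_\lambda(P)\le N\hat p$.
Also $\nv\le N\hat p$, since walks of height~$0$ are paths.

Let~$n$ be exceptional, and use the notation of Section~\ref{sec:outline}.
Turning~$W$ into a path shows that $w_\mu(W)\le N\hat p+N(\lambda-\mu)$.
Let~$U$ be a shortest path from~$i$ to~$Z$, followed by an arc of~$Z$ such that $\ell(U)\equiv n\pmod g$.
Then $\ell(U)<N$, and $w_\mu(U)\ge-N\lambda$ because all weights are positive.
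Moreover $\lambda-\mu\ge1/(dh)\ge1/(dN)$.
Lemma~\ref{lem:compare}(a) gives
\[
n<2N+(2N\hat p+N\lambda)\,dN=2N+2N^2\hat p\,d+N^2a\le2N+3N^3\hat p\enspace.
\]
Together with Propositions~\ref{prop:last} and~\ref{prop:pump}, this proves the upper bound.

For the lower bound, let~$N$ be large.
Take the bridge with $D=\hat p-1$, $V=0$, $h=\lfloor N/3\rfloor$, $g=h+1$, $\lambda=D-1/g$, and $\mu=D-1/h$.
Raise the weights of the two edges leaving~$m_L$ to~$D$.
Now all edges entering a given node have equal weight.
Since $\lambda(L+1)>D$, the cycle~$Z$ is still the only critical one, and all paths from~$z_0$ still have nonpositive $w_\lambda$-weight.
The proof of Proposition~\ref{prop:bridge} therefore gives $y(n)\le n\lambda-\lambda(L+1)+D$, and a transient of at least
\[
gh\,\big(\lambda(L+1)-D\big)-h=(1/27-o(1))\,N^3D\enspace.
\]
Adding~$1$ to all weights does not change the transient.
With all heights equal to~$1$, the resulting graph is a uniform graph whose earliest schedule is this system.
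\end{proof}

\subsection{Synchronizers}

In a strongly connected network of~$N$ processes with constant integer delays, the times at which the synchronizer studied in~\cite{ER} starts its rounds form a system $\langle A,v\rangle$.
Here~$A$ is the matrix of delays and~$v$ is the vector of starting times \cite[Section~9.2]{CFN}.
Every irreducible integer matrix is a matrix of delays after a constant is added to its entries.
So if the delays differ by at most~$D$ and the starting times by at most~$V$, the worst-case transient is $\tirr(N,D,V)$.
By Theorem~\ref{thm:worst} and Lemma~\ref{lem:Phi}, it is $(1/27+o(1))N^3D$ whenever $V=o(ND)$.
Spreading the starting times further can asymptotically double this value, and a spread of $ND/3$ suffices to do so.

\end{document}
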